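\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\bGr}{\overline{\mathrm{Gr}}{}}
\newcommand{\mW}{\mathcal W}
\newcommand{\bW}{\overline{\mathcal W}{}}
\newcommand{\mU}{\mathcal U}
\newcommand{\mS}{\mathcal S}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{conjecture}[subsection]{Conjecture}
\theoremstyle{remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Transversal slices in generalized slices]{A short proof of the transversal slice theorem for generalized affine Grassmannian slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

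\begin{abstract}
Zhou proved that along its stratum $\mathcal W^{\nu}_{\mu}$, the generalized affine Grassmannian slice $\overline{\mathcal W}{}^{\lambda}_{\mu}$ is Zariski locally the product of that stratum with the ordinary slice $\overline{\mathcal W}{}^{\lambda}_{\nu}$. We give a short proof, valid for every reductive group in every characteristic. The product map and its inverse are both obtained by solving one equation in a loop group. The smoothness of $\mathcal W^{\nu}_{\mu}$, first proved by Muthiah and Weekes, follows from the same construction.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group with affine Grassmannian $\Gr$. For dominant coweights $\nu\le\lambda$, the singularity of the Schubert variety $\bGr^\lambda$ along the orbit $\Gr^\nu$ is described by the slice $\bW^\lambda_\nu$, which meets the orbit in a single point $e_\nu$. Braverman, Finkelberg and Nakajima \cite{BFN} defined varieties $\bW^\lambda_\mu$ for all coweights $\mu\le\lambda$, dominant or not. Over $\mathbb C$ these generalized slices are Coulomb branches of quiver gauge theories \cite{BFN,NW}. They come with a stratification
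$$\bW^\lambda_\mu=\coprod_{\substack{\nu\text{ dominant}\\ \mu\le\nu\le\lambda}}\mW^\nu_\mu ,$$
about which the following was predicted in \cite{Nak} and \cite[Remark 3.19]{BFN}.

\begin{conjecture}\label{Conj}
The strata $\mW^\nu_\mu$ are the symplectic leaves of $\bW^\lambda_\mu$, and $\bW^\lambda_\nu$ is a transversal slice to $\mW^\nu_\mu$.
\end{conjecture}

Both halves are now known. The first was reduced in \cite[Remark 3.19]{BFN} to the next statement, which was proved by Muthiah and Weekes \cite{MW} and again by Zhou \cite{Zho}.

\begin{theorem}\label{Thm: Smooth}
Each stratum $\mW^\nu_\mu$ is smooth.
\end{theorem}

The second half is the main theorem of \cite{Zho}. We state it in the Zariski local form established there.

\begin{theorem}\label{Thm: Slice}
Let $\mu\le\nu\le\lambda$, with $\nu$ and $\lambda$ dominant. There are an open cover $\{V_w\}$ of $\mW^\nu_\mu$, indexed by the Weyl group, and open immersions
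$$\psi_w:V_w\times\bW^\lambda_\nu\hookrightarrow\bW^\lambda_\mu$$
with $\psi_w(x,e_\nu)=x$. Moreover $\psi_w^{-1}(\mW^\eta_\mu)=V_w\times\mW^\eta_\nu$ for every dominant $\eta\le\lambda$.
\end{theorem}

The purpose of this note is to simplify its proof. Zhou works with the matrix description of $\bW^\lambda_\mu$ inside $G(\!(z^{-1})\!)$. He constructs $\psi_w$ through auxiliary schemes that depend on a further, sufficiently dominant coweight, and checks that it is a monomorphism. He then applies Zariski's main theorem, for which the normality and the dimension of generalized slices must be known in advance.

We write down the inverse of $\psi_w$ instead, and none of these ingredients is needed. All that we use about generalized slices is that the group $G_1[z^{-1}]$ acts on their union by changing a trivialization. Section \ref{Sec: Charts} recalls the definitions and proves two standard lemmas on charts of $\Gr$. Theorem \ref{Thm: Slice} is proved in Section \ref{Sec: Slice}. In Section \ref{Sec: Sing} we deduce Theorem \ref{Thm: Smooth}, and normality appears as a consequence.

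Several of the ideas come from earlier work. For $w=1$ our map is the same as Zhou's: the formula that we take as its definition occurs in his proof of \cite[Lemma 3.9]{Zho}. The action by change of trivialization is used in \cite{Zho} and by Krylov and Perunov \cite{KP}. The charts are those of Kazhdan and Lusztig \cite[Lemma A4]{KL}. Factoring an element in both orders, and keeping one factor from each, is the device by which Knutson, Woo and Yong \cite[Lemmas 2.1, 2.2]{KWY} decompose Richardson varieties; see \cite{GKL} for its use in affine flag varieties. Our observation is that this device applies to fiber products as well as to intersections, and that in this form it proves Theorem \ref{Thm: Slice} outright. By different methods, Webster \cite[Corollary 3.7]{Web} has recently described the transversal slices of complex Coulomb branches without symmetrizers in the \'etale topology.

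\section{Generalized Slices and Charts of $\Gr$}\label{Sec: Charts}

We work over an algebraically closed field $\Bbbk$. Fix a maximal torus $T\subset G$ and opposite Borel subgroups $B,B^-$ containing it. Let $W$ be the Weyl group and $2\rho$ the sum of the positive roots. Ind-schemes are regarded as functors on $\Bbbk$-algebras. Unless stated otherwise, an element means an $R$-point for an arbitrary $\Bbbk$-algebra $R$, so the natural bijections below are isomorphisms of ind-schemes.

The affine Grassmannian $\Gr=G(\!(z)\!)/G[\![z]\!]$ classifies $G$-bundles $\mathcal F$ on $\mathbb P^1$ with a trivialization $\sigma$ over $\mathbb P^1\smallsetminus\{0\}$. Let $e$ be its base point and put $e_\gamma=z^\gamma e$ for a coweight $\gamma$. The group $L=G[z,z^{-1}]$ acts on $\Gr$, and the stabilizer of $e$ is $G[z]$. Set
$$K=G_1[z^{-1}]=\{k\in G[z^{-1}] : k(\infty)=1\}.$$
We use two textbook facts.
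\begin{itemize}
\item[(a)] The map $K\to\Gr$, $k\mapsto ke$, is an open immersion \cite[Lemma 2.3.5]{Zhu}. Hence so is its pullback to $L$, the multiplication $K\times G[z]\to L$.
\item[(b)] For dominant $\nu$, the orbit $\Gr^\nu=G[\![z]\!]e_\nu$ is a smooth irreducible variety of dimension $\langle2\rho,\nu\rangle$. It contains the partial flag variety $Ge_\nu$, whose $T$-fixed points are the $e_{w\nu}$, $w\in W$ \cite[\S2.1]{Zhu}.
\end{itemize}
The closure $\bGr^\lambda$ of $\Gr^\lambda$ is given its reduced structure.

\subsection{Generalized slices}
Let $\mW_\mu$ classify the following data:
\begin{itemize}
\item[(1)] a point $(\mathcal F,\sigma)$ of $\Gr$;
\item[(2)] a $B$-structure $\phi$ on $\mathcal F$ of degree $w_0\mu$, whose fiber at $\infty$ is $B^-$ with respect to $\sigma$.
\end{itemize}
(Prescribing another fiber at $\infty$ only changes $\sigma$ by a constant.) Let $\mathbf p:\mW_\mu\to\Gr$ forget $\phi$. As in \cite[\S2(ii)]{BFN}, the generalized slice and its strata are the finite type schemes
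$$\bW^\lambda_\mu=\mW_\mu\times_{\Gr}\bGr^\lambda,\qquad \mW^\nu_\mu=\mW_\mu\times_{\Gr}\Gr^\nu .$$
They turn out to be reduced (Corollary \ref{Cor: Sing}), so they agree with the varieties of \cite{Zho}. Elements of $K$ are trivial at $\infty$, so $K$ acts on $\mW_\mu$ by
$$k\cdot(\mathcal F,\sigma,\phi)=(\mathcal F,\sigma\circ k^{-1},\phi),$$
and $\mathbf p$ is $K$-equivariant.

The second factor in Theorem \ref{Thm: Slice} is, as in \cite{Zho}, the ordinary slice $\bW^\lambda_\nu=Ke_\nu\cap\bGr^\lambda$, with strata $\mW^\eta_\nu=Ke_\nu\cap\Gr^\eta$. The notation is consistent because $\mathbf p$ identifies the generalized slice with the ordinary one when the lower index is dominant \cite[\S2(ii)]{BFN}.

\subsection{Charts}
For any coweight $\gamma$, consider the subgroups
$$H_\gamma=z^\gamma Kz^{-\gamma},\qquad A_\gamma=H_\gamma\cap G[z],\qquad N_\gamma=H_\gamma\cap K$$
of $L$. The next two lemmas are well known, and we prove them to keep the note self-contained. For the first we use a contraction argument in the style of \cite[\S2.1]{CGP}.

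\begin{lemma}\label{Lem: Factor}
The multiplication maps $N_\gamma\times A_\gamma\to H_\gamma$ and $A_\gamma\times N_\gamma\to H_\gamma$ are isomorphisms.
\end{lemma}

\begin{proof}
Let $\mathbb G_m$ act on $L$ by the group automorphisms $\theta_s(g)=s^\gamma g(z/s)s^{-\gamma}$. They preserve $K$ and $G[z]$, and
$$\theta_s\big(z^\gamma k(z)z^{-\gamma}\big)=z^\gamma k(z/s)z^{-\gamma}\qquad(k\in L).$$
Thus $g\in L(R)$ lies in $H_\gamma(R)$ if and only if $s\mapsto\theta_s(g)$ extends to a map $\mathbb A^1_R\to L$ with value $1$ at $s=0$.

Let $h\in H_\gamma(R)$. By (a), the preimage of $K\cdot G[z]$ under $s\mapsto\theta_s(h)$ is open in $\mathbb A^1_R$. It is $\mathbb G_m$-stable and contains the zero section, so it is all of $\mathbb A^1_R$. Hence $\theta_s(h)=m_sa_s$ for maps $m:\mathbb A^1_R\to K$ and $a:\mathbb A^1_R\to G[z]$. Factorizations in $K\cdot G[z]$ are unique, so $m_0=a_0=1$, while $m_s=\theta_s(m_1)$ and $a_s=\theta_s(a_1)$ for invertible $s$. By the criterion above, $m_1$ and $a_1$ lie in $H_\gamma$. So $h=m_1a_1$ is the unique factorization of $h$ in $N_\gamma A_\gamma$. Taking inverses gives the other order.
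\end{proof}

By (a), the map $h\mapsto he_\gamma$ identifies $H_\gamma$ with the open subset $\Omega_\gamma=z^\gamma Ke$ of $\Gr$. The closed subgroups $A_\gamma$ and $N_\gamma$ correspond to closed sub-ind-schemes
$$\mU_\gamma=A_\gamma e_\gamma\subset\Omega_\gamma,\qquad \mS_\gamma=N_\gamma e_\gamma\subset\Omega_\gamma .$$

\begin{lemma}\label{Lem: Chart}
Let $\nu$ be dominant and $\gamma\in W\nu$. Then $\mS_\gamma=Ke_\gamma$ and $\mU_\gamma=\Omega_\gamma\cap\Gr^\nu$. As $\gamma$ runs over $W\nu$, the open sets $\mU_\gamma$ cover $\Gr^\nu$.
\end{lemma}

\begin{proof}
Lemma \ref{Lem: Factor} for $-\gamma$ gives $Kz^\gamma=z^\gamma N_{-\gamma}A_{-\gamma}=N_\gamma z^\gamma A_{-\gamma}$. Applying this to $e$, we get $Ke_\gamma=\mS_\gamma$.

Since $A_\gamma\subset G[z]$, we know that $\mU_\gamma$ is a closed subscheme of the irreducible variety $\Omega_\gamma\cap\Gr^\nu$. The group $A_\gamma$ contains the ordered products of root elements $\prod_\beta x_\beta(f_\beta)$, where $\langle\beta,\gamma\rangle>0$ and $f_\beta$ is a polynomial in $z$ of degree less than $\langle\beta,\gamma\rangle$. These products are distinct and depend on $\langle2\rho,\nu\rangle=\dim\Gr^\nu$ parameters. So $\mU_\gamma$ is the whole variety.

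The complement $C\subset\Gr^\nu$ of the union of the $\mU_\gamma$ is closed. It is stable under $T$ and loop rotation, because each $\Omega_\gamma$ is. Suppose that it has a $\Bbbk$-point $g(z)e_\nu$, with $g\in G[\![z]\!]$. Then it contains $\lim_{s\to0}g(sz)e_\nu=g(0)e_\nu$, so it meets the projective variety $Ge_\nu$. By Borel's fixed point theorem it contains some $e_{w\nu}$, contradicting $e_{w\nu}\in\mU_{w\nu}$.
\end{proof}

\section{Transversal Slices to the Strata}\label{Sec: Slice}

A generalized slice is the fiber product over $\Gr$ of a $K$-space and a $G[z]$-space. We show that over a chart, every such fiber product is a direct product. For $X\to\Gr$ and $Z\subset\Gr$, write $X|_Z$ for the preimage of $Z$.

\begin{proposition}\label{Prop: Product}
Let $X\to\Gr$ be a $K$-equivariant morphism and $Y\to\Gr$ a $G[z]$-equivariant morphism. For every coweight $\gamma$ there is an isomorphism
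$$\Psi:X|_{\mU_\gamma}\times Y|_{\mS_\gamma}\overset{\sim}{\longrightarrow}(X\times_{\Gr}Y)|_{\Omega_\gamma},$$
natural in $X$ and $Y$. If $y$ lies over $e_\gamma$, the first component of $\Psi(x,y)$ is $x$.
\end{proposition}

\begin{proof}
Consider the equation
\begin{equation}\label{Eq: Main}
ma=bn,\qquad a,b\in A_\gamma,\quad m,n\in N_\gamma .
\end{equation}
By Lemma \ref{Lem: Factor}, each $h\in H_\gamma$ is the common value of the two sides for exactly one solution. The equation can be rewritten as $b^{-1}m=na^{-1}$. So, by the same lemma, each pair $(a,n)$ belongs to exactly one solution.

Given $x$ over $ae_\gamma$ and $y$ over $ne_\gamma$, take the solution determined by $(a,n)$ and set
$$\Psi(x,y)=(mx,\,by).$$
Both components lie over $mae_\gamma=bne_\gamma\in\Omega_\gamma$. Conversely, given $(x',y')$ over $he_\gamma$, take the solution determined by $h$ and set
$$\Phi(x',y')=(m^{-1}x',\,b^{-1}y').$$
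These components lie over $ae_\gamma$ and $ne_\gamma$. In either composite the two steps use the same solution, so $\Phi$ and $\Psi$ are mutually inverse. Naturality is clear from the formulas. If $n=1$, the solution has $b=a$ and $m=1$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: Slice}]
Let $\gamma=w\nu$ and $V_w=\mathbf p^{-1}(\mU_\gamma)$. By Lemma \ref{Lem: Chart}, the $V_w$ form an open cover of $\mW^\nu_\mu$. A representative $\dot w\in G(\Bbbk)$ of $w$ normalizes $K$, so by the same lemma it maps $\bW^\lambda_\nu$ isomorphically onto $\mS_\gamma\cap\bGr^\lambda$, sending $e_\nu$ to $e_\gamma$. Proposition \ref{Prop: Product} for $X=\mW_\mu$ and $Y=\bGr^\lambda$ now gives an isomorphism
$$\psi_w:V_w\times\bW^\lambda_\nu\overset{\sim}{\longrightarrow}\bW^\lambda_\mu|_{\Omega_\gamma},\qquad \psi_w(x,y)=\Psi(x,\dot wy),$$
onto an open subscheme of $\bW^\lambda_\mu$, and $\psi_w(x,e_\nu)=x$. Finally, $\mathbf p(\psi_w(x,y))=b\dot wy$ with $b\dot w\in G[z]$, and this lies in $\Gr^\eta$ exactly when $y$ does.
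\end{proof}

\begin{example}
Zhou points out in \cite[Section 3]{Zho} that one cannot simply send $(x,ne_\nu)$ to $nx$. In his example $G=\SL_2$ with positive coroot $\alpha$, the coweights are $(\mu,\nu,\lambda)=(0,\alpha,2\alpha)$, and
$$a=\begin{bmatrix}1&z\\0&1\end{bmatrix},\qquad n=\begin{bmatrix}1&0\\z^{-3}&1\end{bmatrix}.$$
The matrix $naz^\alpha$ has a pole of order $3$, so $nae_\alpha\notin\bGr^{2\alpha}$. The solution of \eqref{Eq: Main} has $b=a$ and
$$m=\begin{bmatrix}1+z^{-2}&-z^{-1}\\z^{-3}&1-z^{-2}\end{bmatrix},\qquad maz^\alpha=\begin{bmatrix}z+z^{-1}&1\\z^{-2}&z^{-1}\end{bmatrix}.$$
Acting by $m$ in place of $n$ thus gives a pole of order $2$, as required.
\end{example}

\section{Smoothness and Singularities}\label{Sec: Sing}

As in \cite{MW}, we prove smoothness by exhibiting a direct factor of a formally smooth space. Here the product decomposition is supplied by Proposition \ref{Prop: Product}.

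\begin{proof}[Proof of Theorem \ref{Thm: Smooth}]
We first check that $\mW_\mu$ is formally smooth. Let $I\subset R$ be an ideal of square zero, and let $(\mathcal F,\sigma,\phi)\in\mW_\mu(R/I)$. The $B$-bundle given by $\phi$ lifts to $\mathbb P^1_R$, since the obstruction lies in $H^2$ of a quasi-coherent sheaf on $\mathbb P^1_{R/I}$. The section $\sigma$ of the induced $G$-bundle then lifts, since $G$ is smooth and $\Spec R[z^{-1}]$ is affine. The fiber at $\infty$ equals $B^-$ modulo $I$. As $G\to G/B$ is smooth, we can make it equal to $B^-$ by multiplying the lift of $\sigma$ by an element of $\ker(G(R)\to G(R/I))$.

Now apply Proposition \ref{Prop: Product} to $X=\mW_\mu$, $Y=\Gr$ and $\gamma=w\nu$. It shows that $V_w\times\mS_\gamma$ is open in $\mW_\mu$, hence formally smooth. So is its retract $V_w\times\{e_\gamma\}$. Being of finite type, $V_w$ is smooth, and the $V_w$ cover $\mW^\nu_\mu$.
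\end{proof}

\begin{corollary}\label{Cor: Sing}
The scheme $\bW^\lambda_\mu$ is reduced. For $\Bbbk=\mathbb C$ it is normal and Gorenstein, and its singularities are rational.
\end{corollary}

\begin{proof}
By Theorems \ref{Thm: Smooth} and \ref{Thm: Slice}, every point has an open neighborhood that is the product of a smooth variety and an ordinary slice $\bW^\lambda_\nu$. The latter is reduced, because $\mU_\nu\times\bW^\lambda_\nu$ is open in $\bGr^\lambda$ by Proposition \ref{Prop: Product} with $X=\Gr$. Over $\mathbb C$, ordinary slices have symplectic singularities \cite[Theorem 2.7]{KWWY}, so they are normal with rational Gorenstein singularities \cite[Proposition 1.3]{Bea}.
\end{proof}

In \cite[Section 4]{Zho} this corollary is combined with the symplectic form on the smooth locus and with Namikawa's criterion \cite[Theorem 6]{Nam} to show that $\bW^\lambda_\mu$ has symplectic singularities; see \cite{Wee,Bel} for proofs by Coulomb branch methods. We do not revisit the construction of that form, which plays no role in the proofs above.

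\subsection{Convolution varieties}
The freedom to choose $Y$ gives one more consequence. Write $\lambda=\lambda_1+\dots+\lambda_r$ with each $\lambda_i$ dominant, and let
$$\bGr^{\vec\lambda}=\bGr^{\lambda_1}\widetilde\times\cdots\widetilde\times\,\bGr^{\lambda_r}\longrightarrow\bGr^\lambda$$
be the convolution map. Denote its base change to $\bW^\lambda_\mu$ by $\pi_\mu:\bW^{\vec\lambda}_\mu\to\bW^\lambda_\mu$.

\begin{corollary}
The pullback of $\pi_\mu$ along $\psi_w$ is isomorphic to
$$\mathrm{id}\times\pi_\nu:V_w\times\bW^{\vec\lambda}_\nu\longrightarrow V_w\times\bW^\lambda_\nu .$$
\end{corollary}

\begin{proof}
The convolution map is $G[z]$-equivariant, and in particular commutes with $\dot w$. The claim is therefore the naturality of $\Psi$ in $Y$.
\end{proof}

\end{document}
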